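\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hyp}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Area}{\operatorname{Area}}

\newcommand{\maintext}{%
Suppose that $\rho_n\to\rho$ in $AH(S)$, that $W\subseteq S$ is an essential
subsurface which is neither an annulus nor a pair of pants, and that
$\lambda\in\EL(W)$. Then $\lambda$ is a component of $\nu^+(\rho)$ if and only
if $\pi_W(\nu^+(\rho_n))\to\lambda$. Moreover:
\begin{enumerate}[\indent\upshape (a)]
\item if a subsequence of $\pi_W(\nu^+(\rho_n))$ converges to $\lambda$, then
so does the whole sequence;
\item no point of $\EL(S)$ is the limit of both $\pi_S(\nu^+(\rho_n))$ and
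$\pi_S(\nu^-(\rho_n))$;
\item if $W\ne S$ and $\pi_W(\nu^+(\rho_n))\to\lambda$, then
$\pi_W(\nu^-(\rho_n))$ has no accumulation point in $\EL(W)$.
\end{enumerate}
All of this remains true when the signs $+$ and $-$ are exchanged.}

\begin{document}

\title{Convergence of end invariants via linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brock, Bromberg, Canary and Minsky that
the ending laminations of an algebraic limit of Kleinian surface groups are the
limits of subsurface projections of the end invariants on the same side. An area
estimate and a linking number take the place of hierarchies, model manifolds and
geometric limits.
\end{abstract}

\maketitle

\section{Introduction}

A Kleinian surface group is determined by its end invariants \cite{ELC1,ELC2},
but these invariants behave badly under algebraic limits. They can jump
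\cite{brock-inv}, and a compact core of the limit can wrap around a cusp of the
geometric limit \cite{AC}, so that the top of the limit has no evident relation
to the tops of the approximating manifolds. Brock, Bromberg, Canary and Minsky
\cite{BBCM} showed that the ending laminations of the limit, and the side on
which each occurs, can nevertheless be read from the sequence. Our purpose is to
prove their theorem by elementary means.

Let $S$ be a compact oriented surface, and let $AH(S)$ be the space of conjugacy
classes of discrete faithful representations
$\rho:\pi_1(S)\to\mathrm{PSL}_2(\mathbb C)$ that are parabolic on $\partial S$.
The quotient manifold $N_\rho$ has top and bottom end invariants $\nu^+(\rho)$
and $\nu^-(\rho)$. These have projections $\pi_W(\nu^\pm(\rho))$ to
$\CC(W)\cup\EL(W)$, the curve complex of a subsurface $W$ together with its
boundary of minimal filling laminations. Definitions are recalled in
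\S\ref{back}.

\subsubsection*{Limits of end invariants}
The following is \cite[Theorem 1.1]{BBCM}.

\begin{theorem}\label{limits}
\maintext
\end{theorem}

The hard part is to keep track of the sides. The proof in \cite{BBCM} uses the
covering theorem and geometric limits to carry product regions from $N_\rho$ to
$N_{\rho_n}$. It then orders curves in these regions by means of hierarchies and
the bilipschitz model of \cite{ELC2}, and it also relies on a description of the
set of curves of bounded length \cite[Theorem 1.2]{BBCM}. Ohshika
\cite{ohshika-div} proved a similar theorem, in terms of Hausdorff limits, using
geometric limits of model manifolds.

Special cases have been treated without the model. Ohshika \cite{ohshika-98}
proved a form of (b), for sequences without accidental parabolics, by Thurston's
interpolation of pleated surfaces. Closest to our argument is that of Anderson
and Lecuire \cite{AL}, who prove continuity of end invariants under
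\emph{strong} convergence using a relative version of Bonahon's intersection
lemma.

\subsubsection*{An inequality for intersection numbers}
Our main tool, Proposition \ref{inequality}, concerns a single manifold. Let
$\gamma^+$ be a curve of bounded length at the top of $N_\rho$, and let $G$ be a
graph in $S$ with one vertex, mapped to $N_\rho$ with geodesic edges. Roughly,
the proposition says that
\[
i(\gamma^+,\beta)\le i(\gamma^+,G)
\]
for every curve $\beta$ of bounded length that crosses $G$ and does not lie below
it, with a bounded number of exceptions. There is a symmetric statement for the
bottom. Here ``below'' is measured by a linking number in $\Hyp^3$. Differences
of linking numbers are unchanged by small deformations of $\rho$, and this is
how the sides of $N_\rho$ are matched with those of $N_{\rho_n}$. We apply the
proposition twice, once with $G$ a spine of $W$ and once with $G$ a single curve.

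The idea of bounding an intersection number by the area of a homotopy, using
perturbations of a loop, is due to Thurston \cite[Chapter 9]{thurston} and
Bonahon \cite[Lemme 3.2 and Proposition 3.4]{bonahon}. We add three things to
it. We count with signs, we average over many curves $\beta$ at once, and we use
a homotopy whose area depends only on $i(\gamma^+,G)$ and not on the length of
$\gamma^+$ in $S$.

Apart from the results needed to state Theorem \ref{limits}, the proof that
$\lambda\subset\nu^+(\rho)$ implies convergence uses only standard hyperbolic
geometry. For the converse we also need to know that a limit of curves of bounded
length is an ending lamination on one side or the other. This follows quickly
from a lemma of Minsky \cite{minsky} and Brock's continuity of length
\cite{brock-length}, neither of which refers to sides. We use no result of
\cite{BBCM}, and we do not reprove the other two theorems of that paper.

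\subsubsection*{Outline of the paper}
Section \ref{back} collects background. Section \ref{linking} introduces the
linking number, and Section \ref{area} proves the inequality. Theorem
\ref{limits} is deduced in Section \ref{endlams}.

\section{Background}\label{back}

\subsection{Curves, laminations and projections}\label{curves}

We write $\Sigma$ for the interior of $S$, with a hyperbolic metric of finite
area. A \emph{curve} is an isotopy class of essential, nonperipheral simple
closed curves. Fix $W$ as in Theorem \ref{limits}, regarded as a compact
subsurface of $\Sigma$. Give $W$ an auxiliary hyperbolic metric with geodesic
boundary, and write $|\cdot|$ for length in this metric.

A curve $\gamma$ \emph{cuts} $W$ if it cannot be isotoped off $W$. It then meets
$W$ in a curve or in a system of essential arcs, which we denote by $\gamma_W$.
In the first case $\pi_W(\gamma)=\gamma$. In the second, $\pi_W(\gamma)$ consists
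of the curves of $W$ that occur in the boundary of a regular neighborhood of
$\partial W\cup a$, for some arc $a$ of $\gamma_W$. This set is nonempty and has
uniformly bounded diameter in $\CC(W)$.

The complex $\CC(W)$ is Gromov hyperbolic \cite{MM}, with boundary $\EL(W)$. A
sequence of curves $\delta_n$ converges to $\lambda\in\EL(W)$ exactly when every
accumulation point of $\delta_n/|\delta_n|$ in $\ML(W)$ has support $\lambda$
\cite{klarreich,hamenstadt}. We need the same criterion for arcs.

Straighten $\gamma_W$ to geodesics perpendicular to $\partial W$, counted with
multiplicity, and put $\bar\gamma=\gamma_W/|\gamma_W|$. By doubling across
$\partial W$ we may treat $\bar\gamma$ as a measured lamination on a closed
surface. Thus any sequence $\bar\gamma_n$ subconverges, and intersection numbers
pass to the limit. No limit has a leaf in $\partial W$, since in a fixed collar
of $\partial W$ all leaves are perpendicular to it. As $\lambda$ is minimal and
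fills $W$, we obtain:
\begin{equation}\label{fills}
\begin{gathered}
\text{if two such limits have intersection number zero,}\\
\text{and one has support $\lambda$, then so does the other.}
\end{gathered}
\end{equation}

\begin{lemma}\label{criterion}
Let $\gamma_n$ be curves cutting $W$, and let $\lambda\in\EL(W)$. Then
$\pi_W(\gamma_n)\to\lambda$ if and only if every accumulation point of
$\bar\gamma_n$ has support $\lambda$.
\end{lemma}

\begin{proof}
A curve $\delta_n\in\pi_W(\gamma_n)$ crosses $\gamma_n$ at most once for each
endpoint of an arc of $(\gamma_n)_W$. Hence
\[
i(\bar\gamma_n,\bar\delta_n)\le i(\bar\gamma_n,\partial W)/|\delta_n|.
\]
The numerator is bounded above and the denominator is bounded away from zero. If
$\delta_n\to\lambda$, the denominator tends to infinity. If every accumulation
point of $\bar\gamma_n$ has support $\lambda$, the numerator tends to zero. In
either case $i(\bar\gamma_n,\bar\delta_n)\to0$, and \eqref{fills} applies.
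\end{proof}

We also recall that for each $\mu\in\ML(W)$,
\begin{equation}\label{small}
\inf\{\,i(\mu,\alpha):\alpha\text{ a curve in }W\,\}=0 .
\end{equation}
Indeed, the extremal length of $\mu$, and hence its hyperbolic length
$\ell_X(\mu)$, tends to zero as $X$ moves along a Teichm\"uller ray determined by
$\mu$. By the collar lemma, $i(\mu,\alpha)$ is at most a constant times
$\ell_X(\mu)$ when $\alpha$ is a shortest curve of $X$.

\subsection{Kleinian surface groups and their ends}\label{ends}

We refer to \cite{bonahon} and \cite[\S2]{ELC1} for the following description.
Let $\rho\in AH(S)$. There is an orientation-preserving identification
$N_\rho=\Sigma\times\R$, compatible with $\rho$, in which small horoball
neighborhoods of the cusps of $\partial S$ are products of punctured discs with
$\R$. We call the $\R$-coordinate \emph{height}. Following \cite[\S2.5]{BBCM}, we
say that a loop lies \emph{above} a set $Q$ if it can be homotoped to arbitrarily
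large heights in the complement of $Q$. We define \emph{below} similarly.

The invariant $\nu^+(\rho)$ records the curves of the nonperipheral cusps that
exit upward. On each complementary subsurface $Y$ of these curves it records
either a component of the conformal boundary or an ending lamination in
$\EL(Y)$. The invariant $\nu^-(\rho)$ is defined in the same way. Distinct cusps
have nonconjugate fundamental groups, so no cusp curve belongs to both.

To define $\pi_W(\nu^\pm(\rho))$, replace each conformal structure by a shortest
pants decomposition. If the resulting lamination has a component in $\EL(W)$,
that component is the projection. Otherwise, project its intersection with $W$
as in \S\ref{curves}. Using shortest markings, as in \cite{BBCM}, changes the
result by a bounded amount and so does not affect convergence to $\EL(W)$.

The Margulis lemma and a volume comparison give a function $M(R)$, independent of
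$\rho$, such that
\begin{equation}\label{margulis}
\begin{gathered}
\text{if two noncommuting elements of $\rho(\pi_1(S))$ move a point of $\Hyp^3$}\\
\text{by at most $R$, then at most $M(R)$ elements do so.}
\end{gathered}
\end{equation}

Let $H_\rho\subset\Hyp^3$ be the convex hull of the limit set. Fix a constant
$L=L(S)$ large enough for the next two lemmas. An \emph{anchor} for a curve
$\beta$ in $N_\rho$ is a pair $(g,x)$, where $g\in\pi_1(S)$ represents $\beta$
and $x\in\Hyp^3$ is moved less than $L$ both by $\rho(g)$ and by some element of
$\rho(\pi_1(S))$ that does not commute with it. The \emph{test loops} of the
anchor are the projections to $N_\rho$ of the broken geodesics
\[
[p,q]\cup[q,\rho(g)p],\qquad p,q\in\overline B(x,1).
\]
Each of them represents $\beta$.

\begin{lemma}\label{anchors}
Let $\lambda\in\EL(Y)$ be a component of $\nu^\pm(\rho)$. There are pairwise
intersecting curves $\beta_k$ in $Y$, converging to $\lambda$, with anchors
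$(g_k,x_k)$ such that $\rho(g_k)$ is loxodromic, $x_k\in H_\rho$, and the heights
of the test loops tend uniformly to $\pm\infty$.
\end{lemma}

\begin{proof}
By Thurston and Bonahon \cite{thurston,bonahon}, the end is exited by pleated
surfaces $X_k$ homeomorphic to the interior of $Y$. These lie in the convex core,
and curves of bounded length on them converge to $\lambda$. A shortest curve
$\beta_k$ of $X_k$ is represented by a loop of uniformly bounded length based in
the thick part of $X_k$. Since $X_k$ has bounded area, there is a second loop of
uniformly bounded length at the same point that does not commute with the first.
Mapping to $N_\rho$ and lifting gives an anchor. By the Margulis lemma the test
loops stay in a fixed thick part of $N_\rho$. They remain at bounded distance
from the base points, which exit the end, so their heights tend to $\pm\infty$.
Finally, only finitely many curves are parabolic and the $\beta_k$ leave every
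bounded subset of $\CC(Y)$, so a subsequence has the remaining properties.
\end{proof}

\begin{lemma}\label{top curves}
Let $Q$ be a compact subset of the closed $2$-neighborhood of the convex core of
$N_\rho$. There is a curve $\gamma$ cutting $W$ that is represented by a
piecewise smooth loop of length at most $L$ lying above $Q$, and is such that
$\pi_W(\gamma)$ is uniformly close to $\pi_W(\nu^+(\rho))$. When
$\pi_W(\nu^+(\rho))\in\EL(W)$, this means that $\pi_W(\gamma)$ can be taken in
any given neighborhood of it. The same holds for $\nu^-(\rho)$ with a loop below
$Q$.
\end{lemma}

\begin{proof}
If a cusp curve of $\nu^+(\rho)$ cuts $W$, use a short loop deep in its cusp.

Suppose that a curve $\gamma$ in one of the shortest pants decompositions cuts
$W$. Its length on the conformal boundary is at most the Bers constant. The
components of the domain of discontinuity are simply connected, so the nearest
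point retraction from the conformal boundary to the boundary of the
$3$-neighborhood of the convex core is uniformly Lipschitz \cite[\S2.3]{EM}. The
image of $\gamma$ has bounded length, and the outward normal flow carries it out
of an upward end without meeting $Q$. A slight smoothing gives the loop.

Otherwise $W$ lies in a subsurface $Y$ filled by an ending lamination $\lambda$
of $\nu^+(\rho)$. Take $\gamma=\beta_k$ from Lemma \ref{anchors}, with $k$ large,
and the test loop with $p=q=x_k$. If $W=Y$ we are done. If not, Hausdorff limits
of the $\beta_k$ contain $\lambda$, so for large $k$ some arc of $(\beta_k)_W$ is
isotopic to an arc of $\lambda\cap W$.
\end{proof}

\subsection{Limits of curves of bounded length}

Write $\ell_\rho(\gamma)$ for the translation length of $\rho(\gamma)$. We quote
two results.

\begin{enumerate}[\indent (I)]
\item (Minsky \cite[Lemma 4.1]{minsky}.) Given $S$ and $L$ there is a $D$ with
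the following property. If $\gamma$ crosses $\partial W$ and
$\ell_\rho(\gamma)\le L$, then there is a pleated surface in the homotopy class
of $\rho$, mapping $\partial W$ geodesically and noded along its parabolic
components, on which every shortest essential proper arc of $W$ is within $D$ of
$\gamma_W$ in the arc and curve complex of $W$. Arcs are measured outside the
standard collars of $\partial W$.
\item (Brock \cite{brock-length}.) The length of weighted curves extends to a
continuous function $\ell_\rho(\mu)$ on $AH(S)\times\ML(S)$. If $\mu$ has support
$\lambda\in\EL(W)$ and $\ell_\rho(\mu)=0$, then $\lambda$ is unrealizable, and so
by \cite{thurston,bonahon} it is an ending lamination of $N_\rho$.
\end{enumerate}
We combine them in the way they are combined in \cite[\S3]{BBCM}.

\begin{lemma}\label{some side}
Suppose that $\rho_n\to\rho$, that $\gamma_n$ cuts $W$ with
$\ell_{\rho_n}(\gamma_n)\le L$, and that $\pi_W(\gamma_n)\to\lambda\in\EL(W)$.
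Then $\lambda$ is a component of $\nu^+(\rho)$ or of $\nu^-(\rho)$.
\end{lemma}

\begin{proof}
If $\gamma_n$ lies in $W$, put $\delta_n=\gamma_n$. Otherwise take the pleated
surface given by (I). The lengths $\ell_{\rho_n}(\partial W)$ are bounded, so the
boundaries of the collars have length bounded above and below. By the area bound,
a shortest arc has bounded length. Surgery of this arc along the collar
boundaries gives a curve $\delta_n$ in $W$ of bounded $\rho_n$-length, at bounded
distance from $\pi_W(\gamma_n)$. Thus $\delta_n\to\lambda$ and
$|\delta_n|\to\infty$. An accumulation point $\mu$ of $\bar\delta_n$ has support
$\lambda$, and (II) gives $\ell_\rho(\mu)=0$ and the conclusion.
\end{proof}

\section{Linking numbers}\label{linking}

In this section we define an integer that records whether one loop passes under
another. We show that it is constant on a surface, and that its differences
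survive small changes of the representation.

Let $\alpha$ and $\beta$ be oriented curves. A \emph{crossing} is an intersection
point $z$ of their geodesic representatives in $\Sigma$. A lift of $z$ lies on
the axes of elements $g,h\in\pi_1(S)$ representing $\alpha$ and $\beta$. The
conjugacy class of the pair $(g,h)$ determines $z$ and is determined by it. Loops
$a,b$ in $N_\rho$ representing $\alpha,\beta$ have unique lifts
$\tilde a,\tilde b:\R\to\Hyp^3$ that are translated by $\rho(g)$ and $\rho(h)$
respectively. We parametrize them with period one.

Suppose that $a$ and $b$ are disjoint. Project $\tilde a$ and $\tilde b$ from
$\Hyp^3=\widetilde\Sigma\times\R$ to $\widetilde\Sigma$. The projections stay at
bounded distance from the two axes, so in general position they meet in finitely
many points. Give these points their signs of intersection, normalized so that
the crossing of the axes counts $+1$. The signs then add up to $1$. Let
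\[
u_z(a,b)=\text{the sum of the signs at which $\tilde a$ passes under $\tilde b$}.
\]
By construction,
\begin{equation}\label{symmetry}
u_z(a,b)+u_z(b,a)=1 .
\end{equation}

Now let $(a_t,b_t)$, $t\in[0,1]$, be a homotopy between two disjoint pairs. A
\emph{collision} at $z$ is a triple $(r,s,t)$ with
$\tilde a_t(r)=\tilde b_t(s)$. The collisions form a compact set, again because
the two axes diverge. The usual crossing change formula for linking numbers gives
\begin{equation}\label{collisions}
u_z(a_0,b_0)-u_z(a_1,b_1)=\text{the algebraic number of collisions at $z$}.
\end{equation}
The right side is the intersection number of the map
$(r,s,t)\mapsto(\tilde a_t(r),\tilde b_t(s))$ with the diagonal of
$\Hyp^3\times\Hyp^3$, multiplied by a sign that depends only on $z$. It involves
the orientation of $\Hyp^3$ but \emph{not the product structure}. From
\eqref{collisions} we see that $u_z(a,b)=0$ if $a$ lies above $b$, and that
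$u_z(a,b)=1$ if $a$ lies below $b$.

The first lemma is a signed counterpart of the ordering lemmas for surfaces in
\cite[\S2.6]{BBCM}.

\begin{lemma}\label{surface}
Let $F:\Sigma\to N_\rho$ be a proper map that induces $\rho$ and sends each
puncture out of the corresponding cusp. Let $b$ be a loop that represents a curve
$\beta$ and misses $F(\Sigma)$. Then there is an integer $w$ such that
$u_z(F\circ\alpha,b)=w$ for every loop $\alpha$ in $\Sigma$ representing a curve,
and every crossing $z$ of that curve with $\beta$.
\end{lemma}

\begin{proof}
Let $F_t$ be the geodesic homotopy from $F$ to a level surface higher than $b$.
Horoballs are convex, so near the punctures this homotopy stays deep in the cusps
and misses $b$. In general position, therefore,
\[
Z=\{(y,s,t): F_t(y)=b(s)\}\subset\Sigma\times S^1\times(0,1)
\]
is a closed oriented $1$-manifold. Let $h$ represent $\beta$. The loop $b$ lifts
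to the cover of $N_\rho$ with group $\langle\rho(h)\rangle$. Since $F_t$ is an
isomorphism on fundamental groups, this lifts the projection $Z\to\Sigma$ to the
annulus $\widetilde\Sigma/\langle h\rangle$. There it is homologous to a multiple
of the core.

A crossing $z$ determines a lift of $\alpha$ to a proper line joining the two
ends of this annulus, in the direction given by the sign of $z$. The collisions
of $(F_t\circ\alpha,b)$ at $z$ are the intersections of this line with $Z$. With
our normalization their algebraic number is thus an integer $w$ independent of
$\alpha$ and $z$. Since $u_z(F_1\circ\alpha,b)=0$, the lemma follows from
\eqref{collisions}.
\end{proof}

The product structures of nearby representations need not be related, so we do
not claim that $u_z$ itself is continuous in $\rho$.

\begin{lemma}\label{persist}
Let $\rho_n\to\rho$ as homomorphisms, and let $z$ be a crossing of curves
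$\alpha,\beta$ that are loxodromic for $\rho$. For $j=0,1$, let $(a_j,b_j)$ and
$(a_j^n,b_j^n)$ be pairs of disjoint loops representing $(\alpha,\beta)$ in
$N_\rho$ and $N_{\rho_n}$ respectively. Suppose that $\tilde a^n_j\to\tilde a_j$
and $\tilde b^n_j\to\tilde b_j$ uniformly on compact sets. Then for all large
$n$,
\[
u_z(a^n_0,b^n_0)-u_z(a^n_1,b^n_1)=u_z(a_0,b_0)-u_z(a_1,b_1).
\]
\end{lemma}

\begin{proof}
Join the lifts by geodesic homotopies $\tilde a^n_t,\tilde b^n_t$ and
$\tilde a_t,\tilde b_t$. The axes of $\rho_n(g)$ and $\rho_n(h)$ converge to
those of $\rho(g)$ and $\rho(h)$, which have four distinct endpoints because
$\rho$ is discrete and faithful. The translation lengths have positive limits. By
periodicity, $\tilde a^n_t$ and $\tilde b^n_t$ stay at uniformly bounded distance
from constant speed parametrizations of these axes. Hence there is an $R$ such
that all collisions, for $\rho$ and for all large $n$, have $|r|,|s|<R$.

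In the ball model, the algebraic number of collisions is then, up to a fixed
sign, the degree of
\[
\tilde a^n_t(r)-\tilde b^n_t(s)\in\R^3\setminus\{0\}
\]
on the boundary of the box $[-R,R]^2\times[0,1]$. These maps converge uniformly
to the corresponding map for $\rho$, which does not vanish on that boundary. So
the degrees eventually agree, and \eqref{collisions} finishes the proof.
\end{proof}

\section{Area and intersection numbers}\label{area}

We now prove the inequality described in the introduction. The first step is to
show that a surface of given area meets few test loops on average, however many
curves are being tested.

Choose a test loop of an anchor $(g,x)$ at random by taking $p$ and $q$
independent and uniformly distributed in $\overline B(x,1)$. If $\Phi$ is a
piecewise smooth map of a surface to $N_\rho$, let $\#(b\cap\Phi)$ be the number
of pairs of points, one in each domain, at which $b$ and $\Phi$ agree. Area is
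also counted with multiplicity.

\begin{lemma}\label{average}
There is a constant $C=C(L)$ such that, if $b_k$ are random test loops of anchors
$(g_k,x_k)$ for distinct curves in $N_\rho$, then for every $\Phi$,
\[
\sum_k\E\,\#(b_k\cap\Phi)\le C\Area(\Phi).
\]
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $L+1$ in $\Hyp^3$. An element of area $dA$ at
$y\in B$ subtends a solid angle of at most $dA/\sinh^2d(p,y)$ at a point $p$. So
the points $q\in B$ for which $[p,q]$ meets it fill a volume of at most a
constant times $dA/\sinh^2d(p,y)$. The integral of $1/\sinh^2d(p,y)$ over
$p\in B$ is at most $8\pi(L+1)$. This gives the Crofton inequality
\[
\int_{B\times B}\#([p,q]\cap\Psi)\,dp\,dq\le C_1\Area(\Psi\cap B)
\]
for any piecewise smooth surface $\Psi$ in $\Hyp^3$, where $C_1=C_1(L)$.

Each of the two segments of $b_k$ has independent endpoints, uniformly
distributed in unit balls inside $B_k=\overline B(x_k,L+1)$. Taking $\Psi$ to be
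the full preimage of $\Phi$, we get
\[
\E\,\#(b_k\cap\Phi)\le C_2\int_\Phi n_k\,dA,
\]
where $C_2=C_2(L)$ and $n_k(y)$ is the number of lifts of $y\in N_\rho$ in $B_k$.

It remains to bound $\sum_kn_k(y)$. Fix a lift $\tilde y$, and let $M=M(3L+2)$.
If $n_k(y)>0$, then $\tilde y$ is moved at most $3L+2$ by a conjugate of
$\rho(g_k)$ and by an element not commuting with that conjugate. By
\eqref{margulis}, at most $M$ elements move $\tilde y$ by at most $3L+2$. The
$g_k$ are pairwise nonconjugate, so at most $M$ of the numbers $n_k(y)$ are
positive. Each is at most $M$, since $B_k$ has diameter $2L+2$. We may take
$C=C_2M^2$.
\end{proof}

A \emph{bouquet} is an embedded graph $G\subset\Sigma$ with one vertex $v$, whose
edges are homotopically nontrivial and pairwise nonisotopic. Let $i(\gamma,G)$ be
the least number of points in which a simple representative of $\gamma$, avoiding
$v$, meets $G$. A point $o\in\Hyp^3$ determines a \emph{straight map}
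$f:G\to N_\rho$, which sends an edge $e\in\pi_1(\Sigma,v)$ to the projection of
$[o,\rho(e)o]$.

\begin{proposition}\label{inequality}
There is an integer $K=K(S)$ with the following property. Let $\rho\in AH(S)$,
and let $f:G\to N_\rho$ be a straight map of a bouquet. Let $\beta_k$ be finitely
many distinct curves with anchors in $N_\rho$, each crossing some curve homotopic
into $G$. Let $\gamma^+$ and $\gamma^-$ be curves represented by piecewise smooth
loops $c^+$ and $c^-$ of length at most $L$, lying respectively above and below
the union of all the test loops.

Then for all but at most $K$ indices $k$, there are a test loop $b_k$ for
$\beta_k$, disjoint from $f(G)$, and an integer $w_k$ such that
\begin{enumerate}[\indent\upshape (1)]
\item $u_z(f\circ\alpha,b_k)=w_k$ for every loop $\alpha$ in $G$ representing a
curve, and every crossing $z$ of that curve with $\beta_k$;
\item if $w_k\ne0$, then $i(\gamma^+,\beta_k)\le i(\gamma^+,G)$;
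\item if $w_k\ne1$, then $i(\gamma^-,\beta_k)\le i(\gamma^-,G)$.
\end{enumerate}
\end{proposition}

The idea is to extend $f$ to a surface of bounded area on which $\gamma^\pm$ is a
polygon with about $i(\gamma^\pm,G)$ sides. Most $\beta_k$ have a test loop that
misses this surface and seldom meets a homotopy from the polygon to $c^\pm$. On
the other hand, if the linking number changes during that homotopy, then every
crossing forces a collision.

\begin{proof}
Let $\gamma$, $c$ stand for $\gamma^\pm$, $c^\pm$ with either sign, and put
$m=\max\{1,i(\gamma,G)\}$.

\smallskip
\emph{The surface.}
Position $\gamma$ so that it meets $G$ minimally. Orient the edges of $G$, and
drag the intersection points forward along them, in order, to $v$. If there are
no intersection points, drag one point of $\gamma$ to $v$ through the complement
of $G$. This expresses $\gamma$ as a product of $m$ simple loops, which meet each
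other and $G$ only at $v$. Discard trivial loops, identify isotopic ones, and
extend the union of these loops and $G$ to a triangulation of $\Sigma$ whose
vertices are $v$ and the punctures. The number $T$ of triangles depends only on
$S$, and $\gamma$ is represented by a closed edge path $\gamma'$ of at most $m$
edges, all based at $v$.

Map the universal cover equivariantly to $\Hyp^3$, sending the lifts of $v$ to
the orbit of $o$, the punctures to the corresponding parabolic fixed points, and
the triangles to geodesic triangles. We obtain an extension $F:\Sigma\to N_\rho$
of $f$ that is proper, sends punctures out of their cusps, and has
$\Area(F)\le\pi T$.

\smallskip
\emph{The annulus.}
Let $g$ represent $\gamma$. Lift $F\circ\gamma'$ to a broken geodesic with
vertices $y_0,\dots,y_j=\rho(g)y_0$, where $j\le m$, and lift $c$ to a path from
a point $y$ to $\rho(g)y$. Cone from $y$ both this path and the broken geodesic
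$y_0,\dots,y_j,\rho(g)y$. The two cones form a disc whose sides $[y,y_0]$ and
$[\rho(g)y,y_j]$ are identified by $\rho(g)$. It projects to a homotopy $A$ from
$F\circ\gamma'$ to $c$. A hyperbolic cone has area at most the length of its
base, and a triangle has area at most $\pi$, so
\[
\Area(A)\le\pi(m+1)+L\le(2\pi+L)m .
\]

\smallskip
\emph{The test loops.}
Having constructed $m^\pm$, $F^\pm$ and $A^\pm$ for both signs, consider the
random variables
\[
X_k=\sum_\pm\left(\#(b_k\cap F^\pm)+\frac{\#(b_k\cap A^\pm)}{m^\pm}\right).
\]
By Lemma \ref{average}, $\sum_k\E X_k\le K$, where $K$ is any integer greater
than $2C(\pi T+2\pi+L)$. So for all but at most $K$ indices we have $\E X_k<1$,
and we can choose $b_k$ with $X_k<1$. This loop misses $F^+$ and $F^-$, and
\begin{equation}\label{few}
\#(b_k\cap A^\pm)<m^\pm .
\end{equation}

Lemma \ref{surface} gives an integer for each of $F^+$ and $F^-$. The two
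integers are equal, because the maps agree on $G$ and some curve homotopic into
$G$ crosses $\beta_k$. Call their common value $w_k$. Then (1) holds.

At every crossing $z$ of $\gamma^+$ with $\beta_k$, the linking number with $b_k$
is $w_k$ at the start of the homotopy $A^+$ and is $u_z(c^+,b_k)=0$ at the end.
If $w_k\ne0$, then by \eqref{collisions} there is a collision at each $z$. An
intersection of $A^+$ with $b_k$ determines a pair of lifts up to deck
transformations, so different crossings give different intersections. Thus
\eqref{few} yields $i(\gamma^+,\beta_k)<m^+$, which implies (2). The proof of (3)
is the same, using $u_z(c^-,b_k)=1$.
\end{proof}

\section{Ending laminations of the limit}\label{endlams}

We can now prove the main theorem, which we recall.

\medskip\noindent
{\bf Theorem \ref{limits}.} {\itshape\maintext}
\medskip

There are two steps. Lemma \ref{forward} shows that an ending lamination of
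$N_\rho$ is the limit of the projections on its own side. Lemma \ref{not both}
shows that it is not the limit of the projections on both sides. The theorem then
follows as in \cite[\S5]{BBCM}.

Conjugate so that $\rho_n\to\rho$ as homomorphisms. Write $N_n=N_{\rho_n}$ and
$\nu_n^\pm=\nu^\pm(\rho_n)$, and fix $o\in\Hyp^3$. Let $Q_n\subset N_n$ be the
projection of the set of points within distance $n$ of $o$ and within distance
$2$ of $H_{\rho_n}$. Lemma \ref{top curves} provides curves $\gamma_n^+$ and
$\gamma_n^-$ cutting $W$, represented by loops of length at most $L$ above and
below $Q_n$ respectively. When $\pi_W(\nu_n^\pm)\in\EL(W)$, we require its Gromov
product with $\pi_W(\gamma_n^\pm)$, at a fixed base point, to exceed $n$. Then
along any subsequence, and for any $\lambda\in\EL(W)$,
\begin{equation}\label{same limits}
\pi_W(\nu_n^\pm)\to\lambda\quad\Longleftrightarrow\quad
\pi_W(\gamma_n^\pm)\to\lambda .
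\end{equation}

Suppose that $\lambda\in\EL(W)$ is an ending lamination of $N_\rho$, and let
$\beta_k$ and $(g_k,x_k)$ be given by Lemma \ref{anchors}. For fixed $k$ and
large $n$, the pair $(g_k,x_k)$ is also an anchor in $N_n$, since the defining
inequalities are strict. Moreover $x_k$ is within distance $1$ of $H_{\rho_n}$
for large $n$. This is because $H_\rho$ is the closed convex hull of the fixed
points of loxodromic elements, and each such point varies continuously. By
convexity the test loops of $(g_k,x_k)$ in $N_n$ lie in $Q_n$ for large $n$. We
may therefore use $\gamma_n^\pm$ and any fixed finite set of the $\beta_k$ in
Proposition \ref{inequality}, once $n$ is large.

\begin{lemma}\label{forward}
If $\lambda\in\EL(W)$ is a component of $\nu^+(\rho)$, then
$\pi_W(\nu_n^+)\to\lambda$. Likewise, if it is a component of $\nu^-(\rho)$, then
$\pi_W(\nu_n^-)\to\lambda$.
\end{lemma}

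\begin{proof}
Reversing the orientation of $S$ exchanges the two statements, so we prove the
first. Let $G$ be a piecewise geodesic bouquet in the interior of $W$ whose edges
generate $\pi_1(W)$. Let $f:G\to N_\rho$ and $f_n:G\to N_n$ be the straight maps
determined by $o$. After discarding finitely many $\beta_k$, we may assume that
every test loop in $N_\rho$ is higher than the compact set $f(G)$.

We claim that, for each $j$ and all sufficiently large $n$,
\begin{equation}\label{claim}
i(\gamma_n^+,\beta_k)\le i(\gamma_n^+,G)\quad
\text{for some }k\in\{j,\dots,j+K+1\}.
\end{equation}
Suppose that this fails for infinitely many $n$. For each of them that is large
enough, Proposition \ref{inequality} gives two of these indices, $k\ne l$, and
test loops $b_k^n,b_l^n$ in $N_n$ with $w_k=w_l=0$. Pass to a subsequence along
which $k$ and $l$ are constant and the points $p,q$ defining the two test loops
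converge. The limits define test loops $b_k,b_l$ in $N_\rho$.

Let $a_k$ and $a_k^n$ be the images under $f$ and $f_n$ of a fixed loop in $G$
representing $\beta_k$, and define $a_l$ and $a_l^n$ similarly. Choose a crossing
$z$ of $\beta_k$ and $\beta_l$. In $N_\rho$, the loops $b_k$ and $b_l$ are higher
than $f(G)$, so
\[
u_z(a_k,b_l)-u_z(b_k,a_l)=1-0=1 .
\]
In $N_n$, part (1) of the proposition and \eqref{symmetry} give
\[
u_z(a^n_k,b^n_l)-u_z(b^n_k,a^n_l)=w_l-(1-w_k)=-1 .
\]
The lifts of all four loops converge, so this contradicts Lemma \ref{persist}.
The claim follows.

There is a constant $C_G$ with $i(\gamma,G)\le C_G|\gamma_W|$ for every $\gamma$
cutting $W$. Indeed, each component of $\gamma_W$ has length bounded below, and
so crosses a given geodesic segment at most a constant times its length. Let
$\mu$ be any accumulation point of $\bar\gamma_n^+$. Dividing \eqref{claim} by
$|(\gamma_n^+)_W|$ and letting $n\to\infty$, we find that
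$i(\mu,\beta_k)\le C_G$ for infinitely many $k$. Since $|\beta_k|\to\infty$, some
accumulation point of $\bar\beta_k$ has intersection number zero with $\mu$. That
accumulation point has support $\lambda$, and by \eqref{fills} so does $\mu$.
Lemma \ref{criterion} and \eqref{same limits} complete the proof.
\end{proof}

\begin{lemma}\label{not both}
If $\lambda\in\EL(W)$ is a component of $\nu^+(\rho)$ or of $\nu^-(\rho)$, then
there is no subsequence along which both $\pi_W(\nu_n^+)$ and $\pi_W(\nu_n^-)$
converge to $\lambda$.
\end{lemma}

\begin{proof}
Suppose there is one. By \eqref{same limits} and Lemma \ref{criterion}, we may
assume that $\bar\gamma_n^\pm\to\mu^\pm$, where both $\mu^+$ and $\mu^-$ have
support $\lambda$. Consider the curves $\beta_1,\dots,\beta_{K+1}$. All the
numbers $i(\mu^\pm,\beta_k)$ are positive.

By \eqref{small} there are curves $\alpha_j$ in $W$ with
$i(\mu^++\mu^-,\alpha_j)\to0$. By \eqref{fills}, every accumulation point of
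$\bar\alpha_j$ has support $\lambda$. So for large $j$ the curve
$\alpha=\alpha_j$ crosses each of $\beta_1,\dots,\beta_{K+1}$ and satisfies
$i(\mu^\pm,\alpha)<i(\mu^\pm,\beta_k)$ for both signs and all $k\le K+1$. For
large $n$ it follows that
\[
i(\gamma_n^+,\alpha)<i(\gamma_n^+,\beta_k)\quad\text{and}\quad
i(\gamma_n^-,\alpha)<i(\gamma_n^-,\beta_k)\qquad(1\le k\le K+1).
\]
Apply Proposition \ref{inequality} in $N_n$, with $G$ a single loop representing
$\alpha$. For at least one $k$ it gives both $w_k=0$ and $w_k=1$, which is
absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
If $\lambda$ is a component of $\nu^+(\rho)$, then $\pi_W(\nu_n^+)\to\lambda$ by
Lemma \ref{forward}.

Conversely, suppose only that a subsequence of $\pi_W(\nu_n^+)$ converges to
$\lambda$. By \eqref{same limits} and Lemma \ref{some side}, $\lambda$ is a
component of $\nu^+(\rho)$ or of $\nu^-(\rho)$. In the second case Lemma
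\ref{forward} would give $\pi_W(\nu_n^-)\to\lambda$, contrary to Lemma
\ref{not both}. So $\lambda$ is a component of $\nu^+(\rho)$, and Lemma
\ref{forward} shows that the whole sequence converges to it. This proves the
equivalence and (a). The same argument applies with the signs exchanged.

A common limit as in (b) would be a component of $\nu^+(\rho)$ by the
equivalence, and this is excluded by Lemma \ref{not both}.

For (c), suppose that $\pi_W(\nu_n^+)\to\lambda$ and that $\pi_W(\nu_n^-)$
accumulates at $\lambda'\in\EL(W)$. Then $\lambda$ is a component of
$\nu^+(\rho)$ and $\lambda'$ is a component of $\nu^-(\rho)$. Since $W\ne S$,
some component of $\partial W$ is nonperipheral in $S$. It would be a cusp curve
of both $\nu^+(\rho)$ and $\nu^-(\rho)$, which is impossible.
\end{proof}

\end{document}
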